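\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\WF{\mathrm{WF}}
\def\Om{\Omega}
\def\cOm{\overline{\Omega}}
\def\Fe{F^{\mathrm{ext}}}

\begin{document}
\title[Range conditions for spherical means]{Range conditions for spherical means with centers on a convex surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transform that averages a function supported in a convex domain over the spheres centered on its boundary. For a ball, the range is known to be described by smoothness, support, and orthogonality to the Dirichlet eigenfunctions, with no moment conditions. We prove that this description holds, in every dimension, for an open class of domains with analytic boundary. The class contains all analytic bodies of constant width and all ellipsoids with axis ratio less than $\sqrt2$. The geometric assumption is sharp up to a borderline case. In particular, $\sqrt2$ cannot be replaced by a larger number.
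\end{abstract}

\section{Introduction}

Let $\Om\subset\RR^n$, $n\ge2$, be a bounded convex domain with boundary $S$. The subject of this paper is the \emph{restricted spherical mean operator}
$$
R_Sf(y,t)=\int_{|\theta|=1}f(y+t\theta)\,d\theta,\qquad y\in S,\ t\ge0 .
$$
Here and below the measure on the unit sphere has total mass one. The operator acts on the space $C_0^\infty(\cOm)$ of smooth functions on $\RR^n$ that vanish outside $\cOm$. In thermoacoustic tomography $S$ carries the detectors, and a description of the range of $R_S$ tells which measurements are consistent.

Three kinds of conditions on $g=R_Sf$ have been found:
\begin{itemize}
\item smoothness and support conditions, which say that spheres missing $\Om$ contribute nothing;
\item moment conditions \cite{Patch}, which say that certain moments of $g$ in $t$ are polynomials in $y$;
\item orthogonality conditions, one for each Dirichlet eigenfunction of $\Om$.
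\end{itemize}
When $S$ is a sphere, their role is well understood. Complete range descriptions were given in the plane by Ambartsoumian and Kuchment \cite{AmbKuc}, in odd dimensions by Finch and Rakesh \cite{FR}, and in all dimensions by Agranovsky, Kuchment and Quinto \cite{AKQ}. Agranovsky, Finch and Kuchment \cite{AFK} then showed that the moment conditions are redundant in every dimension. Later work has produced a second proof \cite{AN}, analogs in spaces of constant curvature \cite{Ng}, descriptions by symmetry relations \cite{AAKS1,AAKS2}, and a description that uses only the radii up to that of the ball \cite{KK}. All these papers place the centers on a sphere.

For other surfaces, the three kinds of conditions are still necessary \cite[Theorem 22]{AKQ}. Their sufficiency was left open in \cite{AKQ}, and we know of no non-spherical $S$ for which it has been proved. Moreover, it was expected \cite[Section 4, Remark 2]{AFK} that the redundancy of the moment conditions is peculiar to spheres. We show that this is not so: {\bf smoothness, support and orthogonality describe the range for an open class of analytic convex surfaces, in every dimension}. Apart from a borderline case, we also show that the description fails for all other analytic convex surfaces.

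Spherical harmonics are not available here, and we follow analytic singularities along the normals of $S$ instead. Several ingredients come from earlier work. The interpretation of orthogonality through an interior wave problem and the use of the Weyl transform are taken from \cite{FR,AKQ}. The view of the range problem as one of extending the interior solution is that of \cite{AKQ,AN}. The exterior problem and its decomposition into plane waves were used in \cite{EK,KK}. Deducing vanishing from microlocal analyticity and Holmgren's theorem is a method that Boman and Quinto \cite{BQ} applied to Radon transforms.

The results are stated in Section \ref{S:result} and proved in Sections \ref{S:proof} and \ref{S:sharp}. Section \ref{S:remarks} contains remarks and the questions that remain open.

\section{Formulation of the results}\label{S:result}

We begin with notation. Throughout, $S$ is real analytic, $\nu$ is its exterior unit normal, and $d$ is the diameter of $\Om$. Put
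$$
\rho(x)=\max_{z\in S}|x-z|,\qquad \Gamma=\{(y,t)\in S\times\RR:\ 0\le t\le\rho(y)\}.
$$
Let $C_0^\infty(\Gamma)$ be the space of smooth functions on $S\times\RR$ that vanish outside $\Gamma$. Clearly $R_S$ maps $C_0^\infty(\cOm)$ into $C_0^\infty(\Gamma)$. For the unit ball, $\Gamma=S\times[0,2]$.

Let $j=j_{n/2-1}$ be the normalized Bessel function, so that $j(|x|)=\int_{|\omega|=1}e^{ix\cdot\omega}d\omega$. The Fourier--Bessel transform of $g$ is
$$
\widehat g(y,\lambda)=\int_0^\infty g(y,t)\,j(\lambda t)\,t^{n-1}dt .
$$

The normal line at $z\in S$ meets $S$ at exactly one other point, which we denote by $z'$. We call $[z,z']$ the \emph{normal chord} of $z$. The domain $\Om$ is called \emph{round} if, for every $z\in S$, the function $x\mapsto|x-z'|$ on $S$ attains its maximum only at $x=z$, and this maximum is non-degenerate. Balls are round, and roundness is preserved under $C^2$-small perturbations of $S$.

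Our main result is the following.

\begin{theorem}\label{T:Main}
Let $\Om$ be round. For $g\in C_0^\infty(\Gamma)$, the following statements are equivalent:
\begin{enumerate}
\item $g=R_Sf$ for some $f\in C_0^\infty(\cOm)$.
\item Whenever $\psi$ is a Dirichlet eigenfunction of $\Om$, with $\Delta\psi=-\lambda^2\psi$, one has
\begin{equation}\label{E:orthog}
\int_\Gamma g(y,t)\,\partial_\nu\psi(y)\,j(\lambda t)\,t^{n-1}\,dS(y)\,dt=0 .
\end{equation}
\item For every $\lambda>0$, the function $\widehat g(\cdot,\lambda)$ is the boundary value of a solution of $\Delta v+\lambda^2v=0$ in $\Om$.
\end{enumerate}
\end{theorem}

For the ball this is \cite[Theorem 1]{AFK}, which our proof does not use. The implications $(1)\Rightarrow(3)\Rightarrow(2)$ are known and hold in any domain \cite{AKQ}. Indeed, if $g=R_Sf$, then $\widehat g(y,\lambda)$ is a constant multiple of $\int f(x)j(\lambda|x-y|)dx$, which solves the Helmholtz equation in $y\in\RR^n$. Green's formula gives $(3)\Rightarrow(2)$. What is new is $(2)\Rightarrow(1)$.

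Recall also the
\begin{description}
\item[Moment conditions] for each integer $k\ge0$, the function
$$
M_k(y)=\int_0^\infty t^{2k+n-1}g(y,t)\,dt
$$
is the restriction to $S$ of a polynomial of degree at most $2k$.
\end{description}
They hold for $g=R_Sf$ with any compactly supported $f$, since $M_k(y)$ is then a constant multiple of $\int|x-y|^{2k}f(x)dx$. Thus Theorem \ref{T:Main} yields

\begin{corollary}\label{C:moments}
If $\Om$ is round and $g\in C_0^\infty(\Gamma)$, the orthogonality conditions \eqref{E:orthog} imply the moment conditions.
\end{corollary}

Call the normal chord of $z$ \emph{short} if $|z-z'|<\rho(z')$, that is, if $z$ is not a farthest point from $z'$. A round domain has no short chords, and the next theorem shows that they must be excluded.

\begin{theorem}\label{T:sharp}
{\rm(a)} If $\Om$ has a short normal chord, then some $g\in C_0^\infty(\Gamma)$ satisfies both \eqref{E:orthog} and the moment conditions, but does not belong to $R_SC_0^\infty(\cOm)$.

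{\rm(b)} If two points of $S$ with opposite normals have short normal chords, then some $g\in C_0^\infty(\Gamma)$ satisfies \eqref{E:orthog} and violates the moment conditions.
\end{theorem}

Two special cases deserve a separate statement. In the second, the data are only required to be supported in a cylinder, as in \cite{AKQ,AFK}.

\begin{corollary}\label{C:examples}
{\rm(a)} Let $\Om$ be an ellipsoid with largest semi-axis $a$ and smallest semi-axis $b$. The conclusions of Theorem \ref{T:Main} and Corollary \ref{C:moments} both hold if $a<\sqrt2\,b$, and both fail if $a>\sqrt2\,b$.

{\rm(b)} For a bounded convex domain $\Om$ with analytic boundary, the following are equivalent:
\begin{enumerate}
\item[(i)] every $g\in C_0^\infty(S\times[0,d])$ satisfying \eqref{E:orthog} lies in $R_SC_0^\infty(\cOm)$;
\item[(ii)] every such $g$ satisfies the moment conditions;
\item[(iii)] $\Om$ has constant width.
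\end{enumerate}
In {\rm(i)} and {\rm(ii)}, the integral in \eqref{E:orthog} is taken over $S\times[0,d]$.
\end{corollary}

\section{Proof of Theorem \ref{T:Main}}\label{S:proof}

We will construct two waves from $g$, one inside $\Om$ and one outside, with the same values on $S$. The task is to show that their normal derivatives also agree. We first collect the tools.

Let $\Om$ be round. If $z$ is a farthest point from $y\in S$, then the chord $[z,y]$ is normal at $z$, so $y=z'$. Hence every $y\in S$ has a unique farthest point, and the maximum is non-degenerate. By the implicit function theorem $\rho$ is analytic near $S$, and
\begin{equation}\label{E:rho}
\rho(z')=|z-z'|,\qquad \nabla\rho(z')=-\nu(z).
\end{equation}
On all of $\RR^n$ one has $|\rho(x)-\rho(y)|\le|x-y|$.

We write $\Box=\partial_t^2-\Delta$ and
$$
\widetilde q(x,\lambda)=\int q(x,t)e^{i\lambda t}dt,\qquad \check q(x,t)=-q(x,-t).
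$$
Let $E_+$ and $E_-$ be the retarded and advanced fundamental solutions of $\Box$, and put
$$
E=E_+-E_-,\qquad K(x,t)=\int_{|\omega|=1}\delta(t-x\cdot\omega)\,d\omega .
$$
Then $\widetilde K=j(\lambda|x|)$. Writing $E=(2\pi)^{-n}\int e^{ix\cdot\xi}|\xi|^{-1}\sin(t|\xi|)\,d\xi$ in polar coordinates, one finds
\begin{equation}\label{E:L}
\widetilde E=m(\lambda)\widetilde K,\qquad m(\lambda)=c_n\,\mathrm{sgn}(\lambda)\,|\lambda|^{n-2},\quad c_n\neq0 .
\end{equation}
Let $L$ be the Fourier multiplier $m(\lambda)$ in the time variable. Up to a constant factor, $L$ is $\partial_t^{n-2}$ for odd $n$, and the Hilbert transform composed with $\partial_t^{n-2}$ for even $n$. In both cases $L^2$ is a non-zero multiple of $\partial_t^{2n-4}$.

By a \emph{layer} we mean a distribution on $\RR^{n+1}$ of the form
$$
\langle F,\Phi\rangle=\int_{S\times\RR}(\alpha\Phi+\beta\,\partial_\nu\Phi)\,dS\,dt,\qquad\alpha,\beta\in C^\infty(S\times\RR).
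$$
For a layer,
\begin{equation}\label{E:KF}
K*F(x,t)=\int_{|\omega|=1}\int_S\big[\alpha+(\nu(y)\cdot\omega)\,\partial_t\beta\big]\big(y,\,t-(x-y)\cdot\omega\big)\,dS(y)\,d\omega .
\end{equation}
This is a smooth solution of the wave equation in $\RR^{n+1}$. Its value at $(x,t)$ depends only on the part of $F$ at times within $\rho(x)$ of $t$. If $F$ has compact support, then $E*F=L(K*F)$ by \eqref{E:L}.

We denote by $\WF$ the \emph{analytic} wave front set, and by $\tau$ the variable dual to $t$. A \emph{ray} is a line $s\mapsto(x+s\omega,t+s)$ with $|\omega|=1$. A distribution $q$ is \emph{regular} at a point of this ray if the covectors $\pm(-\omega,1)$ at that point are not in $\WF(q)$. We use the standard rules for $\WF$ under tensor products, convolution and integration along fibers \cite[Section 8.5]{H}, microlocal ellipticity \cite[Theorem 8.6.1]{H}, and the following four results.

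\smallskip
\noindent{\bf (W1)} \cite[Theorem 8.6.13]{H} If $\Box q$ is regular on a segment of a ray, and $q$ is regular at one point of the segment, then $q$ is regular on the whole segment.

\smallskip
\noindent{\bf (W2)} \cite[Theorem 8.5.6]{H} If a real analytic function attains its minimum over $\mathrm{supp}\,q$ at a point where its differential is non-zero, then this differential belongs to $\WF(q)$.

\smallskip
\noindent{\bf (W3)} (Transversal reflection \cite{Sch}; see also \cite{Sj1}.) Let $D$ be $\Om$ or $\RR^n\setminus\cOm$, and let $q\in C^\infty(\overline D\times\RR)$ satisfy $\Box q=0$. Let $\vartheta=(y,t;\eta,\tau)\in T^*(S\times\RR)$ with $|\eta|<|\tau|$. There are two unit vectors $\omega$ for which $\tau(-\omega,1)$ restricts to $(\eta,\tau)$. They determine two half-rays in $D\times\RR$ with endpoint $(y,t)$, which we consider near that endpoint.
\begin{enumerate}
\item[(a)] If $q$ is regular on both half-rays, then $\vartheta$ lies neither in $\WF(q|_{S\times\RR})$ nor in $\WF(\partial_\nu q|_{S\times\RR})$.
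\item[(b)] If $q$ is regular on one of them and $\vartheta\notin\WF(q|_{S\times\RR})$, then $\vartheta\notin\WF(\partial_\nu q|_{S\times\RR})$.
\end{enumerate}

\smallskip
\noindent{\bf (W4)} (\cite[Section 6]{Sj2}, \cite[Section 9.6]{H}.) Let $q$ be a compactly supported distribution in the variable $X\in\RR^N$, and let $\Xi_0\ne0$. If, for some $\gamma>0$,
$$
\big\langle q,\,e^{-i\Lambda X\cdot\Xi-\Lambda|X-X_1|^2/2}\big\rangle=O(e^{-\gamma\Lambda}),\qquad\Lambda\to+\infty,
$$
uniformly for $(X_1,\Xi)$ near $(X_0,\Xi_0)$, then $(X_0,\Xi_0)\notin\WF(q)$.

\smallskip
The first lemma lets us treat even and odd dimensions together.

\begin{lemma}\label{L:L}
Let $O\subset\RR^n$ be open. Suppose that all derivatives of $q\in C^\infty(O\times\RR)$ are square integrable in $t$, locally uniformly in $x$. Then the same is true of $Lq$, and $\WF(Lq)$ coincides with $\WF(q)$ in the region $\tau\ne0$.
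\end{lemma}

\begin{proof}
The first claim follows from Plancherel's theorem. Since $L^2$ is elliptic where $\tau\ne0$, it remains to show that $L$ creates no singularities there. Only the Hilbert transform needs an argument.

Fix $(x_0,t_0)$. We may multiply $q$ by a cutoff in $x$ equal to $1$ near $x_0$. Take $\zeta\in C_0^\infty(\RR)$ equal to $1$ near $t_0$. The Hilbert transform of $(1-\zeta(t))q$ extends holomorphically in $t$ to a disk about $t_0$, with a bound independent of $x$. So it has no singularities with $\tau\neq0$ at $(x_0,t_0)$. The Hilbert transform of $\zeta q$ is a convolution with a multiple of $\delta(x)\otimes\mathrm{p.v.}\,t^{-1}$. The wave front set of this kernel meets $\{\tau\ne0\}$ only over the origin, and the convolution rule completes the proof.
\end{proof}

The \emph{outward} and \emph{inward normal rays} through $(z,t_0)\in S\times\RR$ are the lines $s\mapsto(z\pm s\nu(z),t_0+s)$, with the upper and lower sign respectively. The \emph{inner part} of a ray is its intersection with $\Om\times\RR$.

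We call $X\in C^\infty(S\times\RR)$ \emph{normally regular} at $t_0$ if $(y,t_0;0,\pm1)\notin\WF(X)$ for all $y\in S$. In that case the tensor product rule, applied in coordinates that flatten $S$, shows that $X\delta_S$ is regular at $(y,t_0)$ on both normal rays. For a function $h$ on $S$, put
$$
X_h(t)=\int_SX(y,t)h(y)\,dS(y).
$$

\begin{lemma}\label{L:weak}
A function $X\in C^\infty(S\times\RR)$ is normally regular at $t_0$ if and only if $X_h$ is analytic at $t_0$ for every analytic function $h:S\to\CC$.
\end{lemma}

\begin{proof}
Necessity is the rule for integration along fibers.

For sufficiency, choose $R$ with $S\subset\{|x|<R\}$. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on the ball of radius $R$ about $0$ in $\CC^n$. The sets
$$
\big\{h\in\mathcal B:\ |X_h^{(l)}(t)|\le N^{l+1}l!\ \text{ for all } l\ge0 \text{ and } |t-t_0|\le1/N\big\},
$$
$N=1,2,\dots$, are closed, convex and symmetric, and they cover $\mathcal B$. By Baire's theorem one of them contains a ball about $0$. Hence all the $X_h$, $h\in\mathcal B$, extend holomorphically to one disk about $t_0$ and are bounded there by $C\|h\|$.

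Take $\zeta\in C_0^\infty(\RR)$ equal to $1$ near $t_0$. Moving the contour near $t_0$ slightly into the half-plane $\tau\,\mathrm{Im}\,t<0$, we obtain
\begin{equation}\label{E:fbi}
\Big|\int\zeta(t)X_h(t)\,e^{-i\Lambda t\tau-\Lambda(t-t_1)^2/2}dt\Big|\le Ce^{-\gamma\Lambda}\|h\|
\end{equation}
for $\Lambda\ge1$ and $(t_1,\tau)$ near $(t_0,\pm1)$. Here $C$ and $\gamma>0$ do not depend on $h$. Now take
$$
h(x)=\exp\big(-i\Lambda x\cdot\xi-\mu\Lambda(x-x_1)\cdot(x-x_1)/2\big),\qquad x_1,\xi\in\RR^n .
$$
Then $\|h\|\le\exp(\Lambda R|\xi|+\Lambda\mu R^2/2)$. Fix $\mu>0$ with $\mu R^2<\gamma/2$. For $R|\xi|<\gamma/4$, the right side of \eqref{E:fbi} is $O(e^{-\gamma\Lambda/2})$. After the change of variables $x\mapsto\sqrt\mu\,x$, (W4) shows that $(y,t_0;0,\pm1)\notin\WF(X\delta_S)$ for all $y\in S$. Integrating in the normal variable, we conclude that $X$ is normally regular at $t_0$.
\end{proof}

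From now on, let $g\in C_0^\infty(\Gamma)$ satisfy \eqref{E:orthog}. Since $g$ vanishes to infinite order at $t=0$, the function $g(y,|x|)$ is smooth on $S\times\RR^n$. The Weyl transform of $g$ is
\begin{equation}\label{E:weyl}
u_0(y,t)=\int_{\RR^n}K(x,t)\,g(y,|x|)\,dx=\int_{\RR^{n-1}}g\big(y,\sqrt{t^2+|\eta|^2}\big)\,d\eta .
\end{equation}
It is smooth, even in $t$, and zero for $|t|\ge\rho(y)$. Its Fourier transform $\widetilde u_0$ is a non-zero constant multiple of $\widehat g$.

We will use finite propagation speed in the following form. Suppose $q\in C^\infty(\cOm\times\RR)$ solves the wave equation and vanishes for large negative $t$. Then, for any $c\in\RR$,
\begin{equation}\label{E:speed}
\begin{gathered}
q(y,t)=0\ \text{ for } y\in S,\ t+\rho(y)<c\\
\Longrightarrow\quad q(x,t)=0\ \text{ for } x\in\cOm,\ t+\rho(x)<c .
\end{gathered}
\end{equation}
This holds because the set $\{t+\rho(x)<c\}$ contains the backward light cone of each of its points.

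The next lemma is essentially contained in \cite{AKQ}. We include its short proof.

\begin{lemma}\label{L:interior}
There is a solution $u\in C^\infty(\cOm\times\RR)$ of the wave equation that equals $u_0$ on $S\times\RR$, is even in $t$, and vanishes for $|t|\ge\rho(x)$.
\end{lemma}

\begin{proof}
Let $u$ be the solution with Dirichlet data $u_0$ that vanishes for $t\le-d$. It is smooth up to the boundary. For a Dirichlet eigenfunction $\psi$, the coefficient $A(t)=\int_\Om u\psi\,dx$ satisfies
$$
A''+\lambda^2A=-\int_Su_0\,\partial_\nu\psi\,dS .
$$
By \eqref{E:orthog}, the Fourier transform of the right side vanishes at $\pm\lambda$. So $A(t)=0$ for $t\ge d$, and therefore $u=0$ for $t\ge d$. Now $u(x,-t)$ solves the same problem as $u$, which shows that $u$ is even. The statement about the support follows from \eqref{E:speed}.
\end{proof}

Put $P=Lu$. This is a smooth solution of the wave equation in $\cOm\times\RR$, odd in $t$. By \eqref{E:L} and \eqref{E:weyl}, its boundary value is
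\begin{equation}\label{E:p}
p(y,t)=Lu_0(y,t)=\int_{\RR^n}E(x,t)\,g(y,|x|)\,dx .
\end{equation}
The right side is the value at $x=0$ of the free wave with Cauchy data $(0,g(y,|x|))$. These data vanish to infinite order at $x=0$, so $p$ vanishes to infinite order at $t=0$. Hence the function $p_+$, equal to $p$ for $t>0$ and to zero for $t\le0$, is smooth, and $p=p_++\check p_+$.

Let $U$ be the smooth solution of the wave equation in $(\RR^n\setminus\Om)\times\RR$ that has Dirichlet data $p_+$ and vanishes for $t\le0$. Define
$$
Y=\begin{cases}P,&x\in\cOm,\\ U+\check U,&x\notin\cOm,\end{cases}
\qquad
\varphi=\big(\partial_\nu P-\partial_\nu U-\partial_\nu\check U\big)\big|_{S\times\RR}.
$$
Then $Y$ is continuous, $\varphi$ is smooth and odd in $t$, and
\begin{equation}\label{E:Y}
\Box Y=\varphi\,\delta_S .
\end{equation}

\emph{It suffices to prove that $\varphi=0$.} Indeed, the two pieces of $Y$ then have the same Cauchy data on the non-characteristic surface $S\times\RR$. So $Y$ is a smooth odd solution in $\RR^{n+1}$. The function $f=\partial_tY(\cdot,0)$ belongs to $C_0^\infty(\cOm)$, and $Y(\cdot,t)=E(\cdot,t)*f$. Since $E$ is radial in $x$, formula \eqref{E:p} remains true when $g$ is replaced by $R_Sf$. Taking Fourier transforms in $t$ gives $m\widehat g=m\widehat{R_Sf}$, and hence $g=R_Sf$.

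We first show that $\varphi$ has no singularities in the normal direction. For this we need a free wave that carries the outward normal singularities of $P$.

\begin{lemma}\label{L:W}
For each $t_0\ge0$ there is a smooth solution $W$ of the wave equation in $\RR^{n+1}$ with the following properties:
\begin{enumerate}
\item[(i)] $W$ is regular on all inward normal rays through $S\times\{t_0\}$.
\item[(ii)] $P-W$ is regular on the inner parts of all outward normal rays through $S\times\{t_0\}$.
\item[(iii)] If $t_0=0$ and $h$ is analytic on $S$, then $W_h(t)$ coincides, for small $t<0$, with a function analytic at $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in S$, consider the function of $x\in S$ and $|\omega|=1$
$$
\Psi_y(x,\omega)=\rho(y)-(x-y)\cdot\omega .
$$
For $x\ne y$ it equals
$$
\big(\rho(y)-|x-y|\big)+\frac{|x-y|}2\,\Big|\omega-\frac{x-y}{|x-y|}\Big|^2 .
$$
By roundness, $\Psi_y$ is non-negative and has a single zero, which is a non-degenerate minimum. By compactness we can choose $\varepsilon$ with $0<\varepsilon<\min_S\rho$ so that no $\Psi_y$ has a critical value in $(0,2\varepsilon]$. Take $\chi\in C_0^\infty(-\varepsilon,\varepsilon)$ equal to $1$ near $0$, and set
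$$
F=\chi\big(t+\rho(x)-t_0\big)\,\Box(u1_\Om),\qquad W=L(E*F)=L^2(K*F).
$$
Here $1_\Om$ is the indicator function of $\Om$, and $F$ is a compactly supported layer.

(i) By \eqref{E:rho}, the inward normal ray through $(z,t_0)$ meets $S\times\RR$ only at $(z,t_0)$ and $(z',t_0+\rho(z'))$. At these points the argument of $\chi$ equals $\rho(z)$ and $2\rho(z')$, so the ray misses the support of $F$. The function $E_+*F$ vanishes in the distant past, and $E_-*F$ vanishes in the distant future. By (W1) both are regular on the ray, and by Lemma \ref{L:L} so is $W$.

(ii) The outward normal ray through $(z,t_0)$ enters $\Om\times\RR$ at the point $(z',t_0-\rho(z'))$, near which the cutoff equals $1$. Before this point, $u1_\Om$ vanishes and $E_+*F$ is regular by (W1). Moreover, $\Box(u1_\Om-E_+*F)$ vanishes near this point and in $\Om\times\RR$. Hence $u-E_+*F$ is regular on the inner part of the ray. After the entry point the ray does not meet the support of $F$, so $E_-*F$ is regular there. Thus $u-E*F$ is regular on the inner part, and Lemma \ref{L:L} gives (ii).

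(iii) Let $t_0=0$. By Lemma \ref{L:interior}, $F$ is supported where $0\le t+\rho(y)\le\varepsilon$. Since $L^2$ is a multiple of $\partial_t^{2n-4}$, formula \eqref{E:KF} shows that $W_h(t)$ is a sum of two terms of the form
$$
I(t)=\int_S\int_{|\omega|=1}\int_Sh(x)\,B(y,\omega)\,\alpha_1\big(y,t+\Psi_y(x,\omega)\big)\,dS(x)\,d\omega\,dS(y).
$$
Here $B$ is $1$ or $\nu(y)\cdot\omega$, and $\alpha_1(y,\sigma)$ is smooth and supported in $0\le\sigma\le\varepsilon$. Let $\kappa(y,r)\,dr$ be the image of the measure $h(x)B(y,\omega)\,dS(x)\,d\omega$ under $\Psi_y$. Then, for $-\varepsilon<t<0$,
\begin{equation}\label{E:I}
I(t)=\int_S\int_0^\varepsilon\alpha_1(y,\sigma)\,\kappa(y,\sigma-t)\,d\sigma\,dS(y).
\end{equation}

For $0<r\le2\varepsilon$, the function $\kappa$ is analytic in $(y,r)$, being the integral of an analytic density over the fibers of a proper analytic submersion. For small $r$ we use the analytic Morse lemma with the parameter $y$. It brings $\Psi_y$ to the form $|Z|^2$, $Z\in\RR^{2n-2}$, locally in $y$. Therefore
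$$
\kappa(y,r)=r^{n-2}\int_{\theta\in\RR^{2n-2},\,|\theta|=1}B_1\big(y,\sqrt r\,\theta\big)\,d\theta
$$
with $B_1$ analytic. The integral is an even analytic function of $\sqrt r$, and so it is analytic in $r$. Thus $\kappa$ continues analytically from $r>0$ to a neighborhood of $S\times[0,2\varepsilon]$. With this continuation, the right side of \eqref{E:I} is analytic at $t=0$.
\end{proof}

We come to the central step of the proof.

\begin{lemma}\label{L:normal}
The function $\varphi$ is normally regular at every $t_0\in\RR$.
\end{lemma}

\begin{proof}
Since $\varphi$ is odd, we may assume $t_0\ge0$. Let $W$ be given by Lemma \ref{L:W}, and put $X=p_+-W|_{S\times\RR}$. This is the Dirichlet value of $U-W$.

Consider the half $s<0$ of an inward normal ray through $S\times\{t_0\}$. By convexity it stays outside $\cOm$, and $U$ vanishes for $t\le0$. So $U$ is regular on it by (W1), and $W$ is regular on it by (i). Hence (W3)(b) gives the following implication:
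\begin{equation}\label{E:ext}
\begin{gathered}
X\text{ is normally regular at }t_0\\
\Longrightarrow\quad\partial_\nu(U-W)\text{ is normally regular at }t_0 .
\end{gathered}
\end{equation}

\emph{The case $t_0>0$.} The inward normal ray through $(z,t_0)$ leaves $\Om\times\RR$ at $(z',t_0+\rho(z'))$. Near this point $t>\rho(x)$, so $u=0$. By (W1) and Lemma \ref{L:L}, $P$ is regular on the inner part of the ray. Together with (i) and (ii), this shows that $P-W$ is regular on the inner parts of both normal rays through $(z,t_0)$.

By (W3)(a), the Dirichlet and Neumann values of $P-W$ are normally regular at $t_0$. Near $t_0$ the Dirichlet value is $X$, and $\check U=0$. Hence
$$
\varphi=\partial_\nu(P-W)-\partial_\nu(U-W)
$$
is normally regular at $t_0$ by \eqref{E:ext}.

\emph{The case $t_0=0$.} Time reversal interchanges the inward and outward normal rays through $S\times\{0\}$, and $\check P=P$. So (i) and (ii) hold for $\check W$ with the two kinds of rays interchanged. It follows that $P-W-\check W$ is regular on the inner parts of both normal rays through each point of $S\times\{0\}$. By (W3)(a), its Neumann value and its Dirichlet value $X+\check X$ are normally regular at $0$.

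Let $h$ be analytic on $S$. By (iii), and because $p_+=0$ for $t<0$, we can write $X_h=A+e$ near $0$. Here $A$ is analytic, while $e$ is smooth and vanishes for $t\le0$. By Lemma \ref{L:weak}, $X_h+\check X_h$ is analytic at $0$, and therefore so is $e+\check e$. But $e+\check e$ vanishes to infinite order at $0$, so it vanishes near $0$. For $t>0$ it equals $e$. Thus $e=0$ near $0$, and $X_h$ is analytic at $0$.

Lemma \ref{L:weak} now shows that $X$ is normally regular at $0$. By \eqref{E:ext} the same is true of $\partial_\nu(U-W)$, and by time reversal of $\partial_\nu(\check U-\check W)$. It remains to write
\begin{equation*}
\varphi=\partial_\nu(P-W-\check W)-\partial_\nu(U-W)-\partial_\nu(\check U-\check W).\qedhere
\end{equation*}
\end{proof}

Next we turn this regularity into an exact identity. Extend $U$ by zero to $\Om\times\RR$, and let $\Fe=\Box U$. This is a layer supported in $t\ge0$, and $U=E_+*\Fe$.

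\begin{lemma}\label{L:extend}
One has $u=K*\Fe$ in $\cOm\times\RR$.
\end{lemma}

\begin{proof}
The difference $w=u-K*\Fe$ is a smooth solution in $\cOm\times\RR$. It vanishes for $t+\rho(x)<0$, by Lemma \ref{L:interior} and \eqref{E:KF}. Suppose that $w\not\equiv0$. Then its Dirichlet value is not identically zero, by \eqref{E:speed}. Let $c\ge0$ be the minimum of $t+\rho(y)$ on the support of this Dirichlet value. Write a point where the minimum is attained as $(z',t_1)$, and put $\omega=\nu(z)$.

By (W2) and \eqref{E:rho}, the restriction $\vartheta$ of the covector $(-\omega,1)$ at $(z',t_1)$ to $S\times\RR$ lies in $\WF(w|_{S\times\RR})$. The vector $\omega$ points from $z'$ into $\Om$ and is transversal to $S$, so (W3) applies to $\vartheta$. The two half-rays are
$$
(z'+s\omega,\,t_1+s),\ s>0,\qquad\text{and}\qquad(z'+s\omega^*,\,t_1+s),\ s<0,
$$
where $\omega^*\ne\omega$ is the reflection of $\omega$ in the tangent plane at $z'$.

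Along the second half-ray, the derivative of $t+\rho(x)$ at $s=0$ is $1-\omega\cdot\omega^*>0$. So for small $s<0$ it lies in the open set $\{t+\rho(x)<c\}$, where $w=0$ by \eqref{E:speed}. By (W3)(a), $w$ is not regular on the first half-ray. This half-ray reaches $z$ at time $t_1+\rho(z')=c$. In other words, \emph{$w$ is not regular on the inner part of the outward normal ray $\ell$ through $(z,c)$.}

We now prove the opposite. Take $T>c+d+1$. Let $F^T$ be the product of $\Fe$ with a smooth function of $t$ that equals $1$ for $t\le T$ and $0$ for $t\ge T+1$. Put
$$
w^T=u-K*F^T,\qquad Q=Y-E*F^T .
$$
In $\Om\times\RR$ we have $Q=Lw^T$, and $w^T=w$ for $t<T-d$. For $x\notin\cOm$ and $0<t<T$ we have $Y=U=E_+*F^T$, and so $Q=E_-*F^T$.

After the point $(z,c)$, the ray $\ell$ stays outside $\cOm\times\RR$, and $E_-*F^T$ vanishes for $t>T+1$. By (W1), $Q$ is regular on $\ell$ for $c<t<T$. On the other hand, $\Box Q=\varphi\delta_S$ by \eqref{E:Y}, and this is regular at the point $(z,c)$ of $\ell$ by Lemma \ref{L:normal}. By (W1) again, $Q$ is regular on the inner part of $\ell$. By Lemma \ref{L:L} so is $w^T$, and hence so is $w$. This is a contradiction.
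\end{proof}

\begin{lemma}\label{L:zero}
One has $\varphi=0$.
\end{lemma}

\begin{proof}
We begin with a bound on the growth of $\varphi$. All derivatives of $p_+$ lie in $L^2(S\times\RR)$. Subtract from $U$ an extension of $p_+$ that has bounded support in $x$, vanishes for $t\le0$, and has square integrable derivatives. The difference solves an exterior problem with zero Dirichlet data, and its source lies in $L^2$ together with all derivatives. By the energy inequality, its energy norm and those of its time derivatives are $O(\sqrt t)$. Elliptic regularity near $S$ then gives $\|\partial_\nu U(\cdot,t)\|_{L^2(S)}=O(1+\sqrt t)$. As $\partial_\nu P$ is bounded,
\begin{equation}\label{E:growth}
\|\varphi(\cdot,t)\|_{L^2(S)}=O\big(1+|t|^{1/2}\big).
\end{equation}

The energy bound also shows that, for $\mathrm{Im}\,\lambda>0$, the function $\widetilde U(\cdot,\lambda)$ is the square integrable solution of the exterior Helmholtz problem with Dirichlet data $\widetilde p_+(\cdot,\lambda)$. The function $\partial_tp$ and its tangential derivatives are $O(t^{-2})$, because $u_0$ has compact support. Integration by parts shows that $\widetilde p_+$ is continuous on $\{\mathrm{Im}\,\lambda\ge0,\ \lambda\ne0\}$ with values in $C^\infty(S)$.

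We now use the limiting absorption principle and Rellich's uniqueness theorem \cite{W}. They say that $\widetilde U(\cdot,\lambda)$ extends continuously to real $\lambda\ne0$, with values in $H^2_{\mathrm{loc}}(\RR^n\setminus\Om)$, and that the limit is the only exterior solution with the given Dirichlet data that satisfies
\begin{equation}\label{E:rad}
(\partial_r-i\lambda)v=o\big(r^{(1-n)/2}\big),\qquad r=|x|\to\infty .
\end{equation}

Write $\Phi_\lambda=\widetilde E_+(\cdot,\lambda)$ and $F_\lambda=\widetilde{\Fe}(\cdot,\lambda)$. For $\mathrm{Im}\,\lambda>0$, the identity $U=E_+*\Fe$ and Lemma \ref{L:extend} give
$$
\widetilde U=\Phi_\lambda*F_\lambda\ \text{ outside }\cOm,\qquad\widetilde u=\widetilde K*F_\lambda\ \text{ in }\Om .
$$
By continuity, both identities hold for real $\lambda\ne0$. For such $\lambda$, consider
$$
H=m(\lambda)\,\widetilde K*F_\lambda=(\Phi_\lambda-\Phi_{-\lambda})*F_\lambda .
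$$
This function is smooth in $\RR^n$ and equals $\widetilde P(\cdot,\lambda)$ in $\Om$. Outside $\cOm$,
$$
H-\widetilde U(\cdot,\lambda)+\widetilde U(\cdot,-\lambda)=\widetilde U(\cdot,-\lambda)-\Phi_{-\lambda}*F_\lambda .
$$
The left side vanishes on $S$, because $p=p_++\check p_+$. The right side solves the Helmholtz equation and satisfies \eqref{E:rad} with $-\lambda$ in place of $\lambda$. So both sides vanish identically. Taking normal derivatives, we obtain $\widetilde\varphi=0$ for real $\lambda\ne0$.

Thus the Fourier transform of the tempered function $\varphi$ is supported at $\lambda=0$, and $\varphi$ is a polynomial in $t$. An odd polynomial that satisfies \eqref{E:growth} is zero.
\end{proof}

As explained after \eqref{E:Y}, this completes the proof of Theorem \ref{T:Main}.

\section{Proofs of Theorem \ref{T:sharp} and Corollary \ref{C:examples}}\label{S:sharp}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
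(a) Suppose the normal chord of $z$ is short. Then $|y-z|<\rho(y)$ for every $y\in S$. Indeed, equality would make $z$ a farthest point from $y$, and so would force $y=z'$. By compactness, $|y-x|<\rho(y)$ for all $y\in S$ and all $x$ in a neighborhood of $z$.

Take a smooth function $f_0\ge0$, $f_0\not\equiv0$, with compact support in this neighborhood and outside $\cOm$. Then $g=R_Sf_0$ is a non-zero element of $C_0^\infty(\Gamma)$. It satisfies \eqref{E:orthog} and the moment conditions, since the arguments of Section \ref{S:result} apply to any compactly supported function.

Suppose that $g=R_Sf$ with $f\in C_0^\infty(\cOm)$. Let $G(x,t)$ be the spherical means of $f-f_0$ with centers $x\in\cOm$. Then $\widehat G(\cdot,\lambda)$ solves the Helmholtz equation in $\Om$ and vanishes on $S$. So it vanishes whenever $-\lambda^2$ is not a Dirichlet eigenvalue, and by continuity it vanishes for all $\lambda$. Thus $G=0$. Setting $t=0$ gives $f=f_0=0$ in $\Om$, and hence $g=0$, a contradiction.

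(b) Let $z_\pm$ be the two points, with $\nu(z_\pm)=\pm\omega$. Choose the origin so that $z_\pm\cdot\omega=\pm c$, where $2c$ is the width of $\Om$ in the direction $\omega$. Take a smooth function $\beta\ge0$, $\beta\not\equiv0$, supported in $[c+\varepsilon,c+2\varepsilon]$. Let $\Theta(|X|,s)$ be the radial solution of the wave equation in $X\in\RR^n$, with time variable $s$ and Cauchy data $(0,\beta(|X|))$ at $s=0$. Put
\begin{equation}\label{E:example}
g(y,t)=\Theta(t,\,y\cdot\omega),\qquad y\in S,\ t\ge0 .
\end{equation}
By finite propagation speed, $g$ is supported where
\begin{equation}\label{E:supp}
\varepsilon\le t\le c+|y\cdot\omega|+2\varepsilon .
\end{equation}
Its Fourier--Bessel transform is $\widehat g(y,\lambda)=\widehat\beta(\lambda)\,\lambda^{-1}\sin(\lambda\,y\cdot\omega)$. This extends to a solution of the Helmholtz equation, so \eqref{E:orthog} holds. However, $M_0(y)=\widehat\beta(0)\,y\cdot\omega$ is not constant on $S$, so the moment condition with $k=0$ fails.

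It remains to check the support. For $y\in S$,
$$
c+|y\cdot\omega|=\max_\pm|(y-z_\pm)\cdot\omega|\le\rho(y).
$$
Equality would require $y=z_\pm'$ and $|y-z_\pm|=\rho(y)$ for one choice of sign, which is impossible because both chords are short. So $g\in C_0^\infty(\Gamma)$ when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:examples}]
(a) Write $\Om=\{x:\ x\cdot Ax<1\}$, where $A$ is symmetric with extreme eigenvalues $a^{-2}$ and $b^{-2}$. For $z\in S$ one has
$$
z'=z-sAz,\qquad s=\frac{2\,|Az|^2}{Az\cdot A^2z}\ge2b^2 .
$$
For $x\in S$ we have $(x-z)\cdot A(x-z)=2(z-x)\cdot Az$, and therefore
\begin{equation}\label{E:ell}
|z-z'|^2-|x-z'|^2=s\,(x-z)\cdot A(x-z)-|x-z|^2 .
\end{equation}
The right side is at least $(2b^2/a^2-1)|x-z|^2$. So $\Om$ is round if $a<\sqrt2\,b$.

Now let $a>\sqrt2\,b$, and let $z$ be either end of a shortest axis, so that $s=2b^2$. Let $x\in S$ tend to $z$ in the plane of this axis and a longest one. Then \eqref{E:ell}, divided by $|x-z|^2$, tends to $2b^2/a^2-1<0$. So the normal chords of both ends are short, and Theorem \ref{T:sharp} applies.

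(b) Suppose $\Om$ has constant width, which then equals $d$. The supporting plane opposite to $z$ is at distance $d$ from $z$, so it touches $S$ at $z-d\nu(z)$. Hence $z'=z-d\nu(z)$, the map $z\mapsto z'$ is an involution of $S$, and $\rho=d$ on $S$. A chord of length $d$ is normal at both ends, so $z$ is the only farthest point from $z'$.

The Hessian of $\frac12|x-z'|^2$ on $S$ at $x=z$ is $I-d\,D\nu(z)$. This is also the differential of the involution, and so it is invertible. Thus $\Om$ is round and $\Gamma=S\times[0,d]$. Theorem \ref{T:Main} gives (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) was noted in Section \ref{S:result}.

If the width is not constant, choose a direction $\omega$ in which it is $2c<d$. By \eqref{E:supp}, the function \eqref{E:example} belongs to $C_0^\infty(S\times[0,d])$ for small $\varepsilon$. It satisfies \eqref{E:orthog} and violates the moment conditions. This proves (ii)$\Rightarrow$(iii).
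\end{proof}

\section{Remarks}\label{S:remarks}

\begin{enumerate}
\item In every dimension $n\ge2$ there is an infinite-dimensional family of non-spherical analytic bodies of constant width. One can take the support function $1+\varepsilon h$, where $h$ is an odd analytic function on the unit sphere that is not linear, and $\varepsilon$ is small. So the expectation in \cite[Section 4, Remark 2]{AFK} fails even for data supported in a cylinder. For such data, Corollary \ref{C:examples}(b) confirms it for all other analytic convex domains.

\item The choice of the support condition matters. For a non-spherical ellipsoid with $a<\sqrt2\,b$, orthogonality describes the range among functions that vanish for $t\ge\rho(y)$. It does not do so among functions that vanish for $t\ge d$.

\item Theorems \ref{T:Main} and \ref{T:sharp} do not cover domains that have no short chords and yet are not round, such as ellipsoids with $a=\sqrt2\,b$. This is a borderline case, since the outer parallel domains of any such domain are round. We have not settled it. The proof of Lemma \ref{L:W}(iii) needs the non-degeneracy of the maximum.

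\item Analyticity of $S$ is used in (W3) and in Lemmas \ref{L:weak}, \ref{L:W} and \ref{L:extend}. We do not know whether Theorem \ref{T:Main} holds for round domains with $C^\infty$ boundary.

\item The proof explains why the parity of the dimension plays no role. In Lemma \ref{L:W}(iii), the integration is over pairs $(x,\omega)$, which form a manifold of even dimension $2n-2$. The resulting kernel $\kappa$ is therefore analytic up to the wave front, whether or not Huygens' principle holds.
\end{enumerate}

\end{document}
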